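\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pconv}{\stackrel{p}{\longrightarrow}}
\newcommand{\dconv}{\stackrel{d}{\longrightarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{\textbf{\normalsize REGULARIZED PRINCIPAL COMPONENTS:\\ DISTRIBUTION THEORY DOWN TO THE NOISE LEVEL}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Principal components estimates of a large factor model, with or without singular value thresholding, are asymptotically normal when the factors are strong. If the errors are correlated both over time and across units, existing theory requires the strength of the loadings to grow faster than $N^{1/3}$. We show that no assumption on strength is needed once the threshold clears the singular values of the errors. After one explicit bias term is subtracted, the factors and loadings that survive thresholding are asymptotically normal with the usual sandwich variance. The result includes factors of bounded strength, for which the estimates are inconsistent, and with white noise it holds everywhere above the phase transition. The errors are linear processes in both dimensions with slightly more than four moments. When $N$ and $T$ are of the same order, the bias of the factor estimates vanishes as soon as the strength diverges, however slowly. It can be estimated when the error autocovariances are sparse.
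\end{abstract}

\section{Introduction}

Estimates of latent factors are routinely plotted, compared across dates and given economic meaning, so it matters how precise they are. For a panel of $N$ series over $T$ periods, \citet{bai03} answers this question for principal components (PC) when all factors are pervasive. \citet{bn17} extend the answer to robust principal components (RPC), which subtract a threshold $\gamma$ from each singular value and discard those that become negative. Their Proposition 2 states that the RPC estimates of the factors and loadings are asymptotically normal. But thresholding is meant for panels in which some factors are weak, whereas the proposition assumes that all are strong. It also inherits the conditions $\sqrt N/T\to0$ and $\sqrt T/N\to0$.

Later work trades strength against dependence. Let $a_N$ be the smallest eigenvalue of the cross-product matrix of the loadings, and suppose that $N\asymp T$. With errors that are correlated in both dimensions, the best result we know is that of \citet{cy24}, who need $a_N=N^\alpha$ with $\alpha>1/3$. \citet{fyz24} allow $a_N$ to be a power of $\log N$, but their errors are sub-Gaussian and independent over time. When $a_N$ is bounded, the limit theory for individual estimates that we know of assumes independent errors.

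This paper makes three contributions. The first is a central limit theorem for bias-corrected PC estimates under dependence in both dimensions (Proposition \ref{p1}). It places no restriction on the true factors or loadings. Its conditions concern the sample: the retained singular values must be separated from the others, and no period or series may have appreciable leverage.

The second, and our main result, is that the RPC estimates meet these conditions whenever the true factors and loadings have vanishing leverage and the threshold clears the noise (Proposition \ref{p2}). The singular values of the common component are arbitrary. They may be tied, of different orders, as small as the noise, or equal to the threshold. With white noise, the result reaches every factor above the point at which principal components cease to be informative.

The third concerns the correction. We give a sharp rate under which it can be omitted (Proposition \ref{p3}). For $N\asymp T$, this replaces $a_N\gg N^{1/3}$ by $a_N\to\infty$, with no logarithmic factor. We also give a case in which the correction is needed and can be estimated (Proposition \ref{p4}).

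Throughout, $n=N+T$, and limits are taken as $\min(N,T)\to\infty$. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_\infty$ for the largest absolute row sum. The $p$-th coordinate vector is $\delta_p$. The letters $c$ and $C$ denote positive constants that do not depend on $(N,T)$.

\section{Estimation of Approximate Factor Models}

The $T\times N$ data matrix is
\[
X=C^0+e,\qquad C^0=F^0\Lambda^{0\prime},
\]
where $F^0$ is $T\times r$ and $\Lambda^0$ is $N\times r$. Both are nonrandom and may change with $(N,T)$. Random factors and loadings that are independent of $e$ are handled by conditioning. Let $e_t$ be the $N$ errors of period $t$ and $e^i$ the $T$ errors of series $i$, and write $\Sigma_{ts}=E(e_te_s')$ and $\Phi_{ij}=E(e^ie^{j\prime})$.

\paragraph{Assumption A} The errors are $e_{it}=\sum_{j,s}\psi_{it,js}\,\varepsilon_{js}$, where $j$ and $s$ range over countable sets. For fixed $q>4$ and $M<\infty$:
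\begin{itemize}
\item[a.] (Innovations): the $\varepsilon_{js}$ are independent, with mean zero, variance one and $E|\varepsilon_{js}|^q\le M$.
\item[b.] (Dependence): $|\psi_{it,js}|\le\pi_{ij}\beta_{ts}$, where all row and column sums of the nonnegative arrays $\pi$ and $\beta$ are at most $M$.
\end{itemize}

Only the bound in (b) has product form. The covariance of the errors need be neither separable nor stationary, and any bounded pattern of heteroskedasticity is allowed. Part (b) covers $e_t=\sum_{h\ge0}\Psi_h\varepsilon_{t-h}$ when the absolute row and column sums of $\Psi_h$ are $O((1+h)^{-a})$ with $a>2$, as in \citet{zbc26}.\footnote{Take $\pi=\sum_h(1+h)^{a/2}|\Psi_h|$ and $\beta_{ts}=(1+t-s)^{-a/2}$ for $s\le t$. Assumption A neither implies nor follows from the high-level conditions of \citet{bn17}, which include eight moments and an assumed central limit theorem.}

\subsection{Principal Components (PC): $(\hat F,\hat\Lambda)$}

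Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $X$, with singular vectors $u_j$ and $v_j$, and let $d_j=\sigma_j/\sqrt{NT}$. For a given $k$, which need not equal $r$, collect the first $k$ of these in $U$, $V$ and $D=\operatorname{diag}(d_1,\dots,d_k)$. In the normalization of \citet{bn17},
\[
\hat F=\sqrt T\,UD^{1/2},\qquad \hat\Lambda=\sqrt N\,VD^{1/2},\qquad \hat e=X-\hat F\hat\Lambda'.
\]
Define the rotation matrices $H=\Lambda^{0\prime}\hat\Lambda(\hat\Lambda'\hat\Lambda)^{-1}$ and $G=(\hat F'\hat F)^{-1}\hat F'F^0$. With strong factors they are asymptotically equivalent to the customary ones \citep[Lemma 3]{bn23}. They give the exact identities
\begin{equation}\label{identity}
\sqrt N D^{1/2}(\hat F_t-H'F_t^0)=V'e_t,\qquad \sqrt T D^{1/2}(\hat\Lambda_i-G\Lambda_i^0)=U'e^i .
\end{equation}
If $V$ were independent of $e_t$ and $U$ of $e^i$, the right-hand sides would have mean zero and variances
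\[
\Gamma_t=V'\Sigma_{tt}V,\qquad \Gamma^i=U'\Phi_{ii}U .
\]

\subsection{Robust Principal Components (RPC): $(\bar F,\bar\Lambda)$}

The RPC estimates minimize $\|X-F\Lambda'\|_F^2/(NT)+\gamma\|F\|_F^2/T+\gamma\|\Lambda\|_F^2/N$. If $d_{k+1}<\gamma$ and at least $k$ columns are allowed, all columns after the $k$-th are zero. The first $k$ are
\begin{equation}\label{rpc}
\bar F=\hat F\Delta,\qquad \bar\Lambda=\hat\Lambda\Delta,\qquad \Delta^2=(D-\gamma I_k)_+D^{-1}.
\end{equation}
The matching rotation matrices are $\bar H=H\Delta$ and $\bar G=\Delta G$.

\section{Weak Factors and the Spectrum of the Errors}

The difficulty in (\ref{identity}) is that $V$ is computed from the errors that it multiplies. Two literatures deal with this in different ways.

\subsection{Diverging Strength}

The econometric literature shows that $V$ may be replaced by its population counterpart. \citet{bn23} do so for $a_N=N^\alpha$ with $\alpha>1/2$; see also \citet{juy23}. \citet{cy24} remove the errors of the periods near $t$ before computing $V$. For $N\asymp T$ they obtain normality of the factor estimates for all $\alpha>0$ under serial independence, and for $\alpha>1/3$ otherwise. \citet{fyz24} reach polylogarithmic strength and leave serial dependence as an open direction.\footnote{\citet{ltwx26} also exclude serial dependence in their study of an overstated number of factors. \citet{zbc26} allow it and obtain simultaneous confidence intervals, but for strong factors.}

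\subsection{Bounded Strength}

When $a_N$ is bounded, $V$ is inconsistent \citep{on12} and the replacement is not valid. What matters then is whether a singular value of $X$ separates from those of $e$. Suppose that the errors are iid with unit variance and that $C^0$ has a singular value $\theta(NT)^{1/4}$. If $\theta>1$, the corresponding singular value of $X$ exceeds $\|e\|$ by a multiple of $\sqrt{\min(N,T)}$. If $\theta<1$, it does not, and the sample singular vectors are asymptotically orthogonal to the true ones. See \citet{bgn12} for $N\asymp T$ and \citet{fe21} for unbalanced panels.

Above this phase transition, \citet{on07} proves asymptotic normality for iid Gaussian errors. \citet{ck25} prove universality of eigenvector entries for symmetric noise with independent entries and light tails.\footnote{For correlated Gaussian noise, \citet{ku26} conjectures a limit law for general linear functionals of the eigenvector. We do not address that conjecture. \citet{lww26} study the bias of eigenspaces under heteroskedastic noise.}

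We measure separation against the width of the noise spectrum. For $T\le N$, let
\[
\nu_{NT}=\sqrt T+N^{-1/2}\min_{\omega}\|E(ee')-\omega I_T\|_\infty ,
\]
and for $T>N$ exchange the two dimensions. Then $\sqrt{\min(N,T)}\le\nu_{NT}\le C\sqrt n$, and the lower bound is attained by white noise.

\subsection{The Bias}

Our approach leaves $V$ in place and corrects for its dependence on $e_t$. For Gaussian errors, integration by parts suggests that the mean of $v_j'e_t$ is determined by the derivative of $v_j$ with respect to the errors. That derivative is a resolvent of the residuals. This leads us to define $k$-vectors $B_t$ and $B^i$ with entries
\begin{equation}\label{bias}
B_{tj}=\sum_{s=1}^T\tr\!\big[\Sigma_{ts}(\sigma_j^2I_N-\hat e'\hat e)^{-1}\big]\hat F_{sj},\qquad
B^i_j=\sum_{m=1}^N\tr\!\big[\Phi_{im}(\sigma_j^2I_T-\hat e\hat e')^{-1}\big]\hat\Lambda_{mj}.
\end{equation}
With white noise, $B_{tj}$ is proportional to $\hat F_{tj}$ and merely rescales the estimate. With serial correlation it is a moving average of the estimated factor.

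Terms of this kind are known as Onsager corrections in the analysis of message passing \citep{bm11}. \citet{bz23} use them, with a second-order Stein formula, to debias regularized regressions under Gaussian designs. Our proof combines a non-Gaussian version of that argument with the removal of neighboring periods, as in \citet{cy24}. Gaussian concentration of singular projectors is studied by \citet{kx16}.

\section{Distribution Theory}

We call a nonrandom sequence $g=g_{NT}$ \emph{admissible} if
\begin{equation}\label{adm}
g\ge c\sqrt{\min(N,T)}\qquad\text{and}\qquad \frac{g}{(NT)^{1/q}\log(NT)}\to\infty .
\end{equation}
The choice $g=c\sqrt n$ is admissible for every $q>4$ and every $N/T$. Smaller gaps in very unbalanced panels require more moments.

\subsection{Principal Components}

Let $\mu$ be the largest norm of a row of $U$ or $V$, so that $\mu^2$ is the largest sample leverage.

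\paragraph{Assumption B} The number $k$ is fixed, and
\begin{itemize}
\item[a.] (Separation): for an admissible $g$, $P(\sigma_k-\sigma_{k+1}\ge g,\ \sigma_k\ge c\sqrt n)\to1$.
\item[b.] (Leverage): $\mu\pconv0$.
\end{itemize}

Since the first $k$ singular values may be tied, a statement about coordinates needs an orientation. Let $W=(U',V')'/\sqrt2$. An \emph{anchor} is a nonrandom $n\times k$ matrix $Y$ with orthonormal columns such that $\|(W'Y)^{-1}\|=O_p(1)$. The orthogonal matrix $Q=W'Y(Y'WW'Y)^{-1/2}$ aligns $W$ with $Y$, and does not depend on $t$ or $i$. In what follows, $t$ and $i$ may vary with $(N,T)$, and we assume that $\Sigma_{tt}\succeq cI_N$ and $\Phi_{ii}\succeq cI_T$ for the period and series under study. Define
\[
z_t=\Gamma_t^{-1/2}D^{1/2}\sqrt N(\hat F_t-H'F_t^0-B_t),\qquad
z^i=(\Gamma^i)^{-1/2}D^{1/2}\sqrt T(\hat\Lambda_i-G\Lambda_i^0-B^i).
\]

\begin{proposition}\label{p1}
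Suppose that Assumptions A and B hold, with $F^0$, $\Lambda^0$ and $r$ arbitrary. Then
\begin{itemize}
\item[(i)] $\|z_t\|^2\dconv\chi^2_k$ and $\|z^i\|^2\dconv\chi^2_k$;
\item[(ii)] for any anchor, $Q'z_t\dconv N(0,I_k)$ and $Q'z^i\dconv N(0,I_k)$.
\end{itemize}
\end{proposition}

The familiar variance formula thus remains valid when $V$ is inconsistent, and only the center changes. If the first $k$ singular values are also $g$ apart from one another, each row of $W'Y$ is asymptotically nonrandom up to sign (Step 2 in the proof of Proposition \ref{p2}). Once the signs are fixed accordingly, $Q$ can be dropped.

Neither part of Assumption B can be omitted. If a single series carries a very strong factor, then $z_t$ has the limit law of that series' standardized error, which need not be normal. For separation, let $C^0$ have two singular values equal to $\sqrt{NT}$, vanishing leverage and a zero $t$-th row. Let $e_t\sim N(0,I_N)$, let all other errors be zero, and take $k=1$. Then $X'X=C^{0\prime}C^0+e_te_t'$. If $x\sim N(0,I_2)$ denotes the coordinates of $e_t$ in the loading space, then up to $o_p(1)$ we have $\sigma_1^2-\sigma_2^2=\|x\|^2$ and $\sigma_1u_{t1}=v_1'e_t=\pm\|x\|$. Hence $z_t^2$ converges to $(\|x\|-1/\|x\|)^2$, which has infinite mean.

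\subsection{Robust Principal Components}

Assumption B concerns the sample. We now show that thresholding enforces it.

\paragraph{Assumption C} The matrices $F^0$ and $\Lambda^0$ have fixed rank $r$, and
\begin{itemize}
\item[a.] (Leverage): $\max_tF_t^{0\prime}(F^{0\prime}F^0)^{-1}F_t^0\to0$ and $\max_i\Lambda_i^{0\prime}(\Lambda^{0\prime}\Lambda^0)^{-1}\Lambda_i^0\to0$.
\item[b.] (Threshold): $\sqrt{NT}\gamma\ge c\sqrt n$, and $P(\sqrt{NT}\gamma\ge\|e\|+g)\to1$ for an admissible $g\ge c\,\nu_{NT}$.
\end{itemize}

Part (a) does not involve the scale of the factors or loadings, and (b) does not involve them at all. Since $E\|e\|\le C\sqrt n$ (Lemma \ref{l2}), a fixed $\gamma>0$ always satisfies (b). So does any $\gamma\ge c/\sqrt{\min(N,T)}$ that exceeds $\|e\|/\sqrt{NT}$ by a fixed percentage.

\begin{proposition}\label{p2}
Suppose that Assumptions A and C hold. There is a nonrandom $k=k_{NT}\le r$ such that $P(d_{k+1}<\gamma)\to1$. Along any subsequence on which $k\ge1$ is constant:
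\begin{itemize}
\item[(i)] Assumption B holds.
\item[(ii)] There is an anchor in the span of the true factors if $T\le N$, and in the span of the true loadings if $T>N$.
\item[(iii)] The RPC estimates satisfy
\begin{align*}
\sqrt N(\bar F_t-\bar H'F_t^0-\Delta B_t)&=\Delta D^{-1/2}\Gamma_t^{1/2}Q\,\zeta_t, &\zeta_t&\dconv N(0,I_k),\\
\sqrt T(\bar\Lambda_i-\bar G\Lambda_i^0-\Delta B^i)&=\Delta D^{-1/2}(\Gamma^i)^{1/2}Q\,\zeta^i, &\zeta^i&\dconv N(0,I_k).
\end{align*}
\end{itemize}
\end{proposition}

Part (iii) is Proposition 2 of \citet{bn17} without its assumptions on factor strength and on $N/T$. With strong factors and distinct eigenvalues, $\Delta D^{-1/2}\Gamma_tD^{-1/2}\Delta$ converges to their asymptotic variance. Part (ii) shows that the statement is informative, since the canonical correlations between the estimated and true spaces stay away from zero.

With white noise, $\nu_{NT}=\sqrt{\min(N,T)}$. Subject to (\ref{adm}), the threshold can then be placed below every factor with $\theta>1$ in the notation of Section 3.2. Factors with $\theta<1$ are not recovered by principal components at all.

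\subsection{When the Correction is Negligible}

Let $U^0$ and $V^0$ be orthonormal bases for the columns of $F^0$ and $\Lambda^0$, and let $\lambda$ be the $r$-th singular value of $C^0$.

\begin{proposition}\label{p3}
Suppose that Assumptions A and C(a) hold and that $\lambda/\sqrt n\to\infty$. Then Assumption B holds with $k=r$, and
\[
\sqrt ND^{1/2}B_t=O_p\Big(\frac{N\ell_t}{\lambda}\Big)+o_p(1),\qquad
\sqrt TD^{1/2}B^i=O_p\Big(\frac{T\ell^i}{\lambda}\Big)+o_p(1).
\]
Here $\ell_t$ and $\ell^i$ are weighted sums of the row norms of $U^0$ and $V^0$. The weights are nonnegative, sum to at most one, and are determined by $\beta$ and $\pi$ respectively.
\end{proposition}

Suppose as usual that $F^{0\prime}F^0/T$ has a positive definite limit and that $E\|F_t^0\|^4\le M$. Then $\lambda^2\asymp Ta_N$ and $\ell_t=O_p(T^{-1/2})$. If the loadings have vanishing leverage, the uncorrected factor estimates are asymptotically normal provided that
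\begin{equation}\label{rate}
a_N\to\infty\qquad\text{and}\qquad \frac{N}{T\sqrt{a_N}}\to0 .
\end{equation}
For $a_N=N$ this is the condition of \citet{bai03}. For $a_N=N^\alpha$ it is the condition that \citet{cy24} obtain for independent errors, so dependence costs nothing. If the leverage of the loadings is $O(1/N)$, the uncorrected loadings are asymptotically normal when $\lambda/\sqrt n\to\infty$ and $T/(Na_N)\to0$.

The second condition in (\ref{rate}) cannot be relaxed. Let $r=1$ and $F_t^0=1$, let the loadings be equal, and let the errors be independent with variance $\omega_t$, equal to 1 for odd $t$ and 2 for even $t$. Suppose that $a_N\to\infty$ and $N/(T\sqrt{a_N})\to c_0\in(0,\infty)$. Then $u_{t1}=T^{-1/2}(1+o_p(1))$, and (\ref{bias}) gives $\sqrt ND^{1/2}B_t\pconv\omega_tc_0$. Periods 1 and 2 have the same true factor but different biases, so no choice of rotation centers both estimates.

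\subsection{Practical Considerations}

The correction depends on the law of the errors only through their covariances. Suppose that $\Sigma_{ts}=\Sigma_{t-s}$ vanishes for $|t-s|>m$, and that its nonzero entries lie in a known set $\mathcal S$ with at most $m$ elements in each row and column. Here $m$ is fixed. An example is a panel of moving averages that are correlated within small known groups. For $|h|\le m$, let $\hat\Sigma_h$ be $T^{-1}\sum_t\hat e_t\hat e_{t-h}'$ with the entries outside $\mathcal S$ set to zero, and let $\hat\Sigma_h=0$ otherwise.

\begin{proposition}\label{p4}
In this setting, suppose that Assumptions A and B hold, $r$ is fixed, $N=O(T)$ and $\sigma_{k+1}=O_p(\sqrt n)$. Then the statements about $z_t$ in Proposition \ref{p1} remain true when $\hat\Sigma_{t-s}$ replaces $\Sigma_{ts}$ in $B_t$ and $\Gamma_t$.
\end{proposition}

This gives feasible confidence regions for $H'F_t^0$, and hence for $\bar H'F_t^0$, when the factors have bounded strength and the errors are dependent in both dimensions.

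\section{Conclusion}

This paper gives the limit distribution of principal components, with and without thresholding, for factors that separate from the noise. Weakness and dependence shift the center of the distribution by an explicit amount and leave the variance formula unchanged. Thresholding above the noise makes an assumption on factor strength unnecessary. We do not cover the shrinking window around the phase transition, and the results concern one period or series at a time. Estimating the correction under an unknown pattern of dependence also remains open.

\section*{Appendix A: Preliminary Results}

After rescaling $X$, we may assume that the row and column sums of $\pi$ and $\beta$ are at most one. Index the innovations by $l=(j,s)$. Let $A_l$ be the $T\times N$ matrix with entries $\psi_{it,l}$, so that $e=\sum_l\varepsilon_lA_l$. Let $M_l=\sum_{i,t}|\psi_{it,l}|$, and discard any $l$ with $M_l=0$. Put $\Psi_{ts}=(\psi_{it,js})_{i,j}$ and $\rho=\beta\beta'$, whose row sums are at most one. A matrix with absolute row and column sums at most one has norm at most one. Hence $\var(\operatorname{vec}e)\preceq I$ and
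\[
\|A_l\|\le M_l\le1,\qquad \sum_lM_l\le NT,\qquad \|\Psi_{ts}\|\le\beta_{ts},\qquad \|\Sigma_{ts}\|\le\rho_{ts}.
\]
Let $\cX=\left(\begin{smallmatrix}0&X\\X'&0\end{smallmatrix}\right)$, and define $\cA_l$ from $A_l$ in the same way. The eigenvalues of $\cX$ are $\pm\sigma_j$ and zero. The columns $w_j$ of $W$ are its top $k$ eigenvectors, and we put $P=WW'$. For the period $t$ under study, let $y_l=\cA_l\delta_t$. For all vectors $x,y$ and every $s$,
\begin{equation}\label{basic}
\sum_l|x'\cA_ly|^2\le\|x\|^2\|y\|^2,\qquad \sum_jy_{js}y_{js}'\preceq\beta_{ts}^2I .
\end{equation}

We use two published inequalities.
\begin{itemize}
\item \citet{ta96}: if $\varphi$ is a convex 1-Lipschitz function of independent variables in $[-1,1]$, then $P(|\varphi-\operatorname{med}\varphi|\ge x)\le4e^{-x^2/16}$.
\item \citet[Theorem 1.1]{ve11}: if an $N\times T$ matrix $A$ has independent centered entries with bounded $q$-th moments, $q>4$, and $B$ is a nonrandom $p\times N$ matrix, then $E\|BA\|\le C\|B\|(\sqrt p+\sqrt T)$.
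\end{itemize}
Statements for countably many innovations follow from the finite case by passing to the limit.

\begin{lemma}\label{l1}
Let $g$ be admissible, $L=(NT)^{1/q}(\log NT)^{1/2}$ and $L_l=LM_l^{-1/2}$.
\begin{itemize}
\item[(i)] There are innovations with $|\varepsilon_l|\le2L_l$ that satisfy Assumption A(a) with a larger $M$, and that all equal the original ones with probability tending to one.
\item[(ii)] For these, $P(|\varphi(e)-\operatorname{med}\varphi(e)|>\epsilon g)=O(n^{-p})$ for all $\epsilon,p>0$, uniformly over convex $\varphi$ that are $C$-Lipschitz in the Frobenius norm.
\end{itemize}
\end{lemma}

\paragraph{Proof.} (i) Let $\mathcal O_l$ be the union of $\{|\varepsilon_l|>L_l\}$ and an independent event of probability $p_l=ML_l^{-q}$. Then $p_l\le P(\mathcal O_l)\le2p_l$ and $E(\varepsilon_l^2\mid\mathcal O_l)\le L_l^2+1$. On $\mathcal O_l$, replace $\varepsilon_l$ by its conditional mean plus or minus its conditional standard deviation, with a fair independent sign. This preserves the first two moments. The new value is at most $(2E(\varepsilon_l^2\mid\mathcal O_l))^{1/2}\le2L_l$ in absolute value, so the $q$-th moment grows by a factor of at most $2^{q/2}$. Finally, $\sum_lp_l\le MNTL^{-q}\to0$.

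(ii) The variables $\eta_l=M_l^{1/2}\varepsilon_l$ are bounded by $2L$. By Cauchy--Schwarz, $e_{it}^2\le\sum_l|\psi_{it,l}|\eta_l^2/M_l$, so the linear map $\eta\mapsto e$ has norm at most one. Apply Talagrand's inequality and note that $g^2/(L^2\log n)\to\infty$. $\Box$

\medskip
The replacement leaves all covariances unchanged, so we assume from now on that $|\varepsilon_l|\le2L_l$. Applying (ii) to the convex functions $\sigma_1+\dots+\sigma_j$ shows that each fixed $\sigma_j$ concentrates in the same way around a constant $\bar\sigma_j$.

\begin{lemma}\label{l2}
$E\|e\|\le C\sqrt n$ and $E\|ee'-E(ee')\|\le C\sqrt{nT}$.
\end{lemma}

\paragraph{Proof.} The array $|\psi_{it,l}|$ is doubly substochastic. By Birkhoff's theorem it is a convex combination of zero-one arrays with at most one unit entry in each row and column. Thus $e$ is a convex combination of matrices whose entries are zeros or distinct signed innovations. Vershynin's inequality gives $E\|eB'\|\le C\|B\|(\sqrt p+\sqrt T)$, and $B=I_N$ proves the first bound.

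For the second, assign the innovations to two groups by fair coins and write $e=e^{(1)}+e^{(2)}$. Then $\sum_{l\ne m}\varepsilon_l\varepsilon_mA_lA_m'$ is the average of $4e^{(1)}e^{(2)\prime}$ over the coins. Conditioning on $e^{(2)}$ bounds its expected norm by $C\sqrt{Tn}$. The remaining part satisfies $E\|\sum_l(\varepsilon_l^2-1)A_lA_l'\|_F^2\le C\sum_lM_l^4\le CNT$. $\Box$

\medskip
Let $E_l$ integrate out $\varepsilon_l$, and let $\nabla_l=I-E_l$. For a function $f$ with values in a Hilbert space, put
\[
\Lip_l(f)=\sup\big\{\|f(\varepsilon+a\delta_l)-f(\varepsilon)\|/|a|:\ a\ne0,\ |\varepsilon_l+a|\le2L_l\big\}.
\]

\begin{lemma}\label{l3}
(i) $E\|\nabla_lf\|^2\le4E\Lip_l(f)^2$. (ii) If $\chi_l$ is a centered function of $\varepsilon_l$ with variance at most $C$, then for any set $K$,
\[
E\Big\|\sum_{l\in K}\chi_lE_lf_l\Big\|^2\le C\sum_{l\in K}\Big(E\|f_l\|^2+\sum_{m\in K}E\|\nabla_mf_l\|^2\Big).
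\]
\end{lemma}

\paragraph{Proof.} (i) Let $f^*$ be $f$ evaluated at an independent copy $\varepsilon_l^*$ of $\varepsilon_l$. By symmetry,
\[
E\|\nabla_lf\|^2=\tfrac12E\|f-f^*\|^2\le E\big[\|f-f^*\|^21\{|\varepsilon_l|\le|\varepsilon_l^*|\}\big]\le4E\big[\varepsilon_l^{*2}\Lip_l(f)^2\big].
\]
(ii) Put $x_l=\chi_lE_lf_l$, so that $\nabla_lx_l=x_l$. The $\nabla_l$ are commuting orthogonal projections, so $E\langle x_l,x_m\rangle=E\langle\nabla_mx_l,\nabla_lx_m\rangle$. For $m\ne l$ we have $\nabla_mx_l=\chi_lE_l\nabla_mf_l$. Now use the Cauchy--Schwarz and Jensen inequalities. $\Box$

\paragraph{A smooth projector.} Suppose that Assumption B(a) holds. Let $h=g/10$, $\tau=\bar\sigma_k-g/2$ and
\[
\cG=\{\sigma_k\ge\tau+3h,\ \sigma_{k+1}\le\tau-3h\}.
\]
By Lemma \ref{l1}, $P(\cG^c)=O(n^{-p})$ for every $p$, and $\tau\ge c\sqrt n$. Fix a smooth function $\phi$ that rises from 0 to 1 on $[-1,1]$ and is constant on either side. Let $\Pi=\phi((\cX-\tau I)/h)$, so that $\Pi=P$ on $\cG$.

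Write $\partial_l$ for the derivative in $\varepsilon_l$. Fourier inversion of $\phi'$ shows that $\|\partial_l\Pi\|\le CM_l$ and $\|\partial_l\partial_m\Pi\|\le CM_lM_m$ everywhere. Every sum over innovations below is therefore bounded by a fixed power of $n$ on $\cG^c$. That event contributes $O(n^{-p})$ to expectations, and we omit these terms. On $\cG$ define
\[
S=P/h+(I-P)(\tau I-\cX)^{-1},\qquad \theta_l=\|S\cA_lW\|_F .
\]
Then $\|S\|\le1/h$ and $\|S\|_F^2\le\min(N,T)/h^2+n/\tau^2\le C$.

\begin{lemma}\label{l4}
Let $f_l=(\partial_l\Pi)y_l$, and regard $f=(f_l)_l$ as a single vector. On $\cG$, with $\Pi$ measured in the Frobenius norm:
\begin{itemize}
\item[(i)] $\sum_l\theta_l^2\le C$, and $\sum_j\theta_{js}^2\le C(\mu^2+h^{-2})$ for each $s$;
\item[(ii)] $\Lip_l(\Pi)\le C\theta_l$ and $\sup_{|\varepsilon_l|\le2L_l}\|(\partial_l^2\Pi)y_l\|\le C\theta_l\|Sy_l\|$;
\item[(iii)] $\|f\|^2+\sum_m\Lip_m(f)^2\le C(\mu+L/h)^2$.
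\end{itemize}
\end{lemma}

\paragraph{Proof.} (i) By (\ref{basic}), for every $x$,
\begin{equation}\label{Sx}
\sum_l\|S\cA_lx\|^2\le\|S\|_F^2\|x\|^2\le C\|x\|^2 ,
\end{equation}
which gives the first bound. Let $(u,v)$ be one of the first $k$ singular pairs. Then $A_{js}'u$ is the $j$-th column of $\sum_tu_t\Psi_{ts}$, a matrix of norm at most $\mu$. Also $\sum_j\|A_{js}v\|^2=\sum_t\|\Psi_{ts}'v\|^2\le1$. Hence $\sum_j\theta_{js}^2\le k(\mu^2\|S\|_F^2+h^{-2})$.

For the other parts we first represent $\Pi$. Changing one innovation within its range adds to $\cX$ a matrix $\cB$ with $\|\cB\|\le4L\le h/2$. Consider the contour that bounds the union of the discs of radius $h$ around $\sigma_1,\dots,\sigma_k$. For $z$ on it, let
\[
R_2=(zI-\cX)^{-1},\qquad R_1=R_2(I-P),\qquad \tilde R_p=(I-R_p\cB)^{-1}R_p\quad(p=1,2).
\]
Then $\tilde R_2$ is the resolvent of $\cX+\cB$, the matrix $\tilde R_1$ is analytic inside the contour, and
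\[
\tilde R_2-\tilde R_1=(I-R_1\cB)^{-1}R_2P(I-\cB R_2)^{-1}.
\]
By Cauchy's formula, the value of $\Pi$ at $\cX+\cB$ is
\[
\sum_{j\le k}\frac1{2\pi\mathrm i}\oint\frac{x_1x_2'}{z-\sigma_j}\,dz,\qquad x_p=(I-R_p\cB)^{-1}w_j,
\]
where primes do not conjugate. This is a mixture of the matrices $x_1x_2'$, with weights that do not depend on $\cB$ and have total variation at most $k^2$. It suffices to prove (ii) and (iii) for $x_1x_2'$. Dropping subscripts, $R$ and $\tilde R$ are symmetric, $\|x\|\le2$, and
\begin{gather*}
\|Ry\|\le\|Sy\|,\qquad \|\tilde Ry\|\le2\|Sy\|,\qquad \tilde R-R=\tilde R\cB R=R\cB\tilde R,\\
x-w=\tilde R\cB w,\qquad \partial_lx=\tilde R\cA_lx,\qquad \partial_l^2x=2\tilde R\cA_l\,\partial_lx .
\end{gather*}

(ii) Let $\cB=a\cA_l$. Then $\|x-w\|\le2|a|\theta_l$, which gives the first bound. It follows that $\|\partial_lx\|\le2\theta_l+4h^{-1}\|\cB\|\theta_l\le4\theta_l$ and $\|\partial_l^2x\|\le C\theta_l/h$. For any real $y$ we have $|y'w|\le h\|Sy\|$, and so
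\[
|y'x|\le2h\|Sy\|,\qquad |y'\partial_lx|\le4\|Sy\|,\qquad |y'\partial_l^2x|\le C\theta_l\|Sy\| .
\]
The second bound follows from the product rule.

(iii) Fix nonzero increments $a_m$ that keep each $\varepsilon_m$ within its range. For a function $\varphi$ of $\cB$, let
\[
[\varphi]^2=\|\varphi(0)\|^2+\sum_m\|\varphi(a_m\cA_m)-\varphi(0)\|^2/a_m^2 .
\]
Let $[\varphi]_+$ be $[\varphi]$ plus the supremum of $\|\varphi\|$ over the points $0$ and $a_m\cA_m$. Products satisfy $[\varphi_1\varphi_2]\le[\varphi_1]_+[\varphi_2]$. By (\ref{Sx}) and the identities above,
\[
[x]_+\le C,\qquad [\tilde Ry_l]_+\le C\|Sy_l\|,\qquad [\tilde R\cA_lx]_+\le C/h .
\]
At $\cB=a_m\cA_m$, any coordinate of $x$ satisfies
\[
\delta_p'(x-w)/a_m=\delta_p'R\cA_mw+\delta_p'R\cB\tilde R\cA_mw .
\]
The squares of the first terms sum to at most $h^{-2}$ by (\ref{basic}), and the second term is at most $8L\theta_m/h$. Thus $[\delta_p'x]\le\mu+CL/h$. The absolute entries of $\cA_l$ sum to at most 2, so $[\cA_lx]\le C(\mu+L/h)$. Now
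\[
\partial_l(x_1x_2')\,y_l=(\tilde R_1\cA_lx_1)(x_2'y_l)+x_1\,(\tilde R_2y_l)'(\cA_lx_2),
\]
and therefore $[\partial_l(x_1x_2')y_l]\le Ch^{-1}[x_2'y_l]+C(\mu+L/h)\|Sy_l\|$. By (\ref{basic}), $\sum_l[x_2'y_l]^2\le[x_2]^2$ and $\sum_l\|Sy_l\|^2\le\|S\|_F^2$. Square, sum over $l$, and take the supremum over the $a_m$. $\Box$

\section*{Appendix B: Proofs of the Propositions}

Let $b_t=\sqrt ND^{1/2}B_t$ and $\xi_t=V'e_t-b_t$. By (\ref{identity}) and (\ref{bias}), $z_t=\Gamma_t^{-1/2}\xi_t$ and
\begin{equation}\label{bt}
b_{tj}=\sum_su_{sj}\tr\big[\Sigma_{ts}\,\sigma_j(\sigma_j^2I-\hat e'\hat e)^{-1}\big].
\end{equation}
The assumptions are symmetric under transposition of $X$, so the results for the loadings follow from those for the factors.

\paragraph{Proof of Proposition \ref{p1}.}
Let $\kappa^2=E\mu^2+L^2/h^2$, so that $\kappa\to0$ and $\kappa^2\ge1/n$. Let $K=\{(j,s):\beta_{ts}>\kappa\}$, which involves at most $1/\kappa$ values of $s$. A star denotes a quantity computed after the innovations in $K$ are replaced by independent copies. Starred quantities are independent of $(\varepsilon_l)_{l\in K}$. Define
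\[
\Xi=\sum_l(\varepsilon_l\Pi-\partial_l\Pi)y_l .
\]

\emph{Step 1: linearization.} We show that
\begin{equation}\label{lin}
E\Big\|\Xi-\Pi^*\sum_{l\in K}\varepsilon_ly_l\Big\|\le C\sqrt\kappa,\qquad E\|\Pi-\Pi^*\|_F^2\le C\kappa .
\end{equation}
For a function $\varphi$ of $\varepsilon_l$, the identity $\varepsilon_l\varphi-\partial_l\varphi=\varepsilon_lE_l\varphi+(\varepsilon_l^2-1)E_l\partial_l\varphi$ is exact if $\varphi$ is affine. By Taylor's theorem, its error in general is at most $C(1+|\varepsilon_l|^3)\sup\|\partial_l^2\varphi\|$, and the supremum does not depend on $\varepsilon_l$. Taking $\varphi=\Pi y_l$,
\[
\Xi=\sum_l\varepsilon_lE_l\Pi y_l+\sum_l(\varepsilon_l^2-1)E_lf_l+\mathrm{rem}.
\]
By Lemma \ref{l4}(i)--(ii) and (\ref{basic}),
\[
E\|\mathrm{rem}\|\le CE\sum_s\Big(\sum_j\theta_{js}^2\Big)^{1/2}\Big(\sum_j\|Sy_{js}\|^2\Big)^{1/2}\le C\kappa\sum_s\beta_{ts}\le C\kappa .
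\]
By Lemmas \ref{l3} and \ref{l4}(iii), the second sum has second moment at most $C\kappa^2$.

For the first sum, Lemmas \ref{l3}(i) and \ref{l4}(i)--(ii) give
\[
\sum_mE\|\nabla_m\Pi\|_F^2\le C,\qquad \sum_{m\in K}E\|\nabla_m\Pi\|_F^2\le C\kappa^2/\kappa=C\kappa .
\]
The second part of (\ref{lin}) follows by the Efron--Stein inequality. By (\ref{basic}), $\sum_{l\notin K}y_ly_l'\preceq\kappa I$ and $\sum_{l\in K}y_ly_l'\preceq I$. Lemma \ref{l3}(ii) therefore yields
\begin{align*}
E\Big\|\sum_{l\notin K}\varepsilon_lE_l\Pi y_l\Big\|^2&\le C\kappa\Big(E\|\Pi\|_F^2+\sum_mE\|\nabla_m\Pi\|_F^2\Big)\le C\kappa,\\
E\Big\|\sum_{l\in K}\varepsilon_lE_l(\Pi-\Pi^*)y_l\Big\|^2&\le C\Big(E\|\Pi-\Pi^*\|_F^2+\sum_{m\in K}E\|\nabla_m\Pi\|_F^2\Big)\le C\kappa .
\end{align*}
This proves (\ref{lin}).

\emph{Step 2: identifying the bias.} On $\cG$, first-order perturbation theory gives $w_j'\partial_l\Pi=w_j'\cA_l\mathcal R_j$. Here $\mathcal R_j$ is the inverse of $\sigma_jI-\cX$ on the range of $I-P$, and is zero on the range of $P$. Denote its upper right and lower right blocks by $\mathcal R_j^{TN}$ and $\mathcal R_j^{NN}$. Since $\sum_l(A_l'\delta_t)(A_l'\delta_s)'=\Sigma_{ts}$,
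\[
\sqrt2\,w_j'\Xi=v_j'e_t-\sum_su_{sj}\tr(\Sigma_{ts}\mathcal R_j^{NN})-\sum_s\delta_s'\mathcal R_j^{TN}\Sigma_{ts}v_j .
\]
The last sum is at most $h^{-1}\sum_s\rho_{ts}\le1/h$ in absolute value. The spectral decomposition gives
\[
\mathcal R_j^{NN}=\sigma_j(\sigma_j^2I-\hat e'\hat e)^{-1}+\sum_{m\le k}\Big(\frac1{2(\sigma_j+\sigma_m)}-\frac1{\sigma_j}\Big)v_mv_m' ,
\]
and the final sum has trace norm at most $k/h$. Comparing with (\ref{bt}), we obtain $\xi_t=\sqrt2\,W'\Xi+O(1/h)$ on $\cG$. None of the bounds so far depends on $t$ or uses $\Sigma_{tt}\succeq cI$. Since $E\|\Pi^*\sum_{l\in K}\varepsilon_ly_l\|^2\le C$, it follows that
\begin{equation}\label{unif}
\max_tE\big[\|\xi_t\|1_{\cG}\big]\le C .
\end{equation}

\emph{Step 3: the limit.} By (\ref{lin}) there is a random orthogonal matrix $O$ with $W'W^*=O+o_p(1)$ and $\|W^*-WO\|=o_p(1)$. Let $e_t^K=\sum_{l\in K}\varepsilon_lA_l'\delta_t$. Steps 1 and 2 give
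\[
\xi_t=O\,V^{*\prime}e_t^K+o_p(1).
\]
Let $\Gamma^K=V^{*\prime}\var(e_t^K)V^*$. Since $\|\var(e_t^K)-\Sigma_{tt}\|\le\kappa$, we have $\Gamma^K\succeq(c-\kappa)I$ and $\Gamma^K=O'\Gamma_tO+o_p(1)$. Hence $z_t=Oz^K+o_p(1)$, where $z^K=(\Gamma^K)^{-1/2}V^{*\prime}e_t^K$.

Given $X^*$, the vector $V^{*\prime}e_t^K$ is a sum of independent terms with coefficients $c_l=V^{*\prime}A_l'\delta_t$. These satisfy $\|c_l\|\le\mu^*$ and $\sum_l\|c_l\|^2\le k$, so $\sum_l\|c_l\|^3\pconv0$. By Lyapunov's theorem, the conditional law of $z^K$ converges to $N(0,I_k)$ in probability. This proves (i).

For (ii), $W^{*\prime}Y=O'W'Y+o_p(1)$ and $\|(W'Y)^{-1}\|=O_p(1)$ imply that $Q^*=O'Q+o_p(1)$. Thus $Q'z_t=Q^{*\prime}z^K+o_p(1)$, and $Q^*$ is an orthogonal matrix determined by $X^*$. $\Box$

\paragraph{Proof of Proposition \ref{p2}.}
By transposing and passing to subsequences, we may assume that $T\le N$. Inequalities between random quantities below hold with probability tending to one.

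\emph{Step 1: choice of $k$.} Let $\tau_\gamma=\sqrt{NT}\gamma$, and split $[\tau_\gamma-g/2,\tau_\gamma]$ into $r+1$ equal intervals. One of them has none of $\bar\sigma_1,\dots,\bar\sigma_r$ in its interior. Let $k$ be the number of these constants above its midpoint. By Weyl's inequality, $\sigma_{r+1}\le\|e\|\le\tau_\gamma-g$. Hence $\sigma_{k+1}<\tau_\gamma$, and if $k\ge1$,
\begin{equation}\label{sep}
\sigma_k-\sigma_{k+1}\ge\frac g{4r+4},\qquad \sigma_k\ge\|e\|+\frac g2,\qquad \sigma_k\ge\frac{\tau_\gamma}2\ge c\sqrt n .
\end{equation}
This gives Assumption B(a). We define $h$ and $\cG$ using this smaller gap.

\emph{Step 2: concentration of $P$.}\footnote{Recovering eigenvector overlaps by perturbing an eigenvalue is a standard device; see, for example, \citet{bcsv24}.} Let $\mathcal K$ be the sum of the $k$ largest eigenvalues, a convex Lipschitz function. Fix $\epsilon\in(0,1/2)$ and a nonrandom unit vector $y$. On $\cG$, the derivative of $\mathcal K(\cX+ayy')$ in $a\in[0,\epsilon h]$ is $y'P_ay$, where the perturbed projector satisfies $\|P_a-P\|\le C\epsilon$. Hence
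\[
\Big|y'Py-\frac{\mathcal K(\cX+\epsilon h\,yy')-\mathcal K(\cX)}{\epsilon h}\Big|\le C\epsilon .
\]
By Lemma \ref{l1}(ii), $y'Py$ is within $C\epsilon$ of a constant with probability $1-O(n^{-2})$, uniformly in $y$. Apply this to the $n$ coordinate vectors and take a union bound. To prove $\mu\pconv0$, it then suffices to show that $u_{tj}\pconv0$ and $v_{ij}\pconv0$ for $j\le k$ and all nonrandom sequences $t$ and $i$.

\emph{Step 3: powers of the noise.} Let $\varsigma=\sqrt N\nu_{NT}\ge\sqrt{NT}$, and let $\omega$ attain the minimum in $\nu_{NT}$. Put
\[
\cW=\frac{ee'-\omega I}{\varsigma}=\Omega+\frac{ee'-E(ee')}{\varsigma},
\]
where $\Omega$ is nonrandom and symmetric with $\|\Omega\|_\infty\le1$. By Lemma \ref{l2}, $\|\cW\|=O_p(1)$. Let $x_0$ be a column of $U^0$ or of $T^{-1/2}eV^0$, and let $x_p=\cW^px_0$.

For a set $J$ of values of $s$, write $e=e^J+e^\circ$, where $e^J$ collects the innovations dated in $J$. Define $\cW^\circ$ and $x_p^\circ$ with $e^\circ$ in place of $e$, keeping $\Omega$ unchanged. Their norms are $O_p(1)$ uniformly in $J$. We show by induction on $p$ that
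\begin{itemize}
\item[(a)] $\|x_p-x_p^\circ\|\pconv0$ for every nonrandom sequence $J$ of bounded size;
\item[(b)] $x_{p,t}\pconv0$ for every nonrandom sequence $t$.
\end{itemize}
We use three consequences of $\|\Psi_{ts}\|\le\beta_{ts}$, valid for any $J$ and any nonrandom $x$:
\begin{gather}
E\|e^Jx\|^2\le|J|\,\|x\|^2,\qquad \var(e^{J\prime}x)\preceq\sum_{s\in J}\Big(\sum_t\beta_{ts}|x_t|\Big)^2I,\label{m1}\\
\var(e_t^{J\prime}e_{t'}^J)\le CN\sum_{s\in J}\beta_{ts}^2\sum_{s\in J}\beta_{t's}^2 .\label{m2}
\end{gather}
For (\ref{m2}), recall that a quadratic form in the innovations has variance at most $C$ times the squared Frobenius norm of its matrix, which here has rank at most $N$.

The case $p=0$ follows from Assumption C(a), (\ref{m1}) and $\Sigma_{tt}\preceq I$. Suppose that the claims hold for $p$. Then $\sup_tE\min(1,|x_{p,t}^\circ|)\to0$, so any nonrandom weighted average of the $|x_{p,t}^\circ|$ is $o_p(1)$. Now
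\[
x_{p+1}-x_{p+1}^\circ=\cW(x_p-x_p^\circ)+\varsigma^{-1}\big[e^Je^{\circ\prime}+e^\circ e^{J\prime}+(e^Je^{J\prime}-Ee^Je^{J\prime})\big]x_p^\circ .
\]
Conditioning on $e^\circ$ and using (\ref{m1}), we get $\|e^Je^{\circ\prime}x_p^\circ\|=O_p(\sqrt N)$ and $\|e^\circ e^{J\prime}x_p^\circ\|=o_p(\|e^\circ\|_F)=o_p(\sqrt{NT})$. By (\ref{m2}), the third matrix has Frobenius norm $O_p(\sqrt N)$. This proves (a) for $p+1$.

For (b), fix $\eta>0$ and take $J=\{s:\beta_{ts}>\eta\}$. By (\ref{m2}) applied to the complement of $J$, row $t$ of $e^\circ e^{\circ\prime}-Ee^\circ e^{\circ\prime}$ has expected squared norm at most $C\eta NT$. Hence
\[
|x_{p+1,t}^\circ|\le\sum_{t'}|\Omega_{tt'}|\,|x_{p,t'}^\circ|+O_p(\sqrt\eta)=o_p(1)+O_p(\sqrt\eta),
\]
where the $O_p$ bound is uniform in $\eta$. Use (a) and let $\eta\to0$.

\emph{Step 4: leverage.} Fix $j\le k$. Let $\omega_0$ be the smallest eigenvalue of $ee'$, and let $\lambda_j=\sigma_j^2-\omega_0$. Since $(\sigma_j^2I-ee')u_j=C^0X'u_j+eC^{0\prime}u_j$,
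\begin{equation}\label{series}
u_j=\sum_{p\ge0}\Big(\frac{ee'-\omega_0I}{\lambda_j}\Big)^p\big(U^0c_1+T^{-1/2}eV^0c_2\big),
\end{equation}
where $c_1=U^{0\prime}C^0X'u_j/\lambda_j$ and $c_2=\sqrt T\,V^{0\prime}C^{0\prime}u_j/\lambda_j$.

By (\ref{sep}), $\sigma_j^2-\|e\|^2\ge\sigma_jg/2\ge c\varsigma$, whereas $\|e\|^2-\omega_0\le2\varsigma\|\cW\|=O_p(\varsigma)$. So the matrix raised to the power $p$ has norm bounded away from one in probability, and it is an affine function of $\cW$ with $O_p(1)$ coefficients. Since $\|C^{0\prime}u_j\|\le2\sigma_j$,
\[
\|c_2\|\le\frac{2\sqrt T}{\sigma_j-\|e\|}\le C .
\]
The last vector in (\ref{series}) equals $(\sigma_j^2I-ee')u_j/\lambda_j$ and has norm at most one, so $c_1=O_p(1)$. Truncating the series and using Step 3 gives $u_{tj}\pconv0$.

If $N/T$ is bounded along a subsequence, the same argument applies to $X'$, with $\omega=0$ and $\varsigma=CN$. If $N/T\to\infty$, then $|v_{ij}|\le\|e^i\|/\sigma_j+2\|V_i^0\|=O_p(\sqrt{T/N})+o(1)$. This proves (i).

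\emph{Step 5: the anchor.} By Lemma \ref{l1}(ii), we may pass to a subsequence on which each $(\sigma_j-\|e\|)/\nu_{NT}$, $j\le k$, converges in probability to a limit in $(0,\infty]$. If the limit is infinite, (\ref{series}) gives $u_j=U^0c_1+o_p(1)$. If it is finite, then $\lambda_j=O_p(\varsigma)$, and so $\|C^0X'u_j\|=\lambda_j\|c_1\|=O_p(\varsigma)$. For any unit vector $u$ in the span of the $u_j$ of the second kind,
\[
c\varsigma\le u'(XX'-ee')u=2u'C^0X'u-\|C^{0\prime}u\|^2\le\|U^{0\prime}u\|\,O_p(\varsigma).
\]
Thus $U'U^0U^{0\prime}U$ is asymptotically block diagonal, and its eigenvalues are bounded away from zero in probability. By Step 2 and polarization, $U^{0\prime}UU'U^0$ is a nonrandom matrix plus $o_p(1)$. Let $Y_0$ hold the top $k$ eigenvectors of that nonrandom matrix. Then $U^0Y_0$, padded with $N$ rows of zeros, is an anchor. This proves (ii).

Part (iii) follows from (\ref{rpc}) and Proposition \ref{p1}(ii), with $\zeta_t=Q'z_t$ and $\zeta^i=Q'z^i$. $\Box$

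\paragraph{Proof of Proposition \ref{p3}.}
By Lemma \ref{l2}, $\|e\|\le\lambda/4$ with probability tending to one. On that event, $\sigma_r\ge3\lambda/4$ and $\|\hat e\|=\sigma_{r+1}\le\lambda/4$. Proposition \ref{p2} with $\sqrt{NT}\gamma=\lambda/2$ and $g=\lambda/4$ gives Assumption B with $k=r$.

Fix $j$ and put $x_t=|u_{tj}|$. By (\ref{bt}), $|b_{tj}|\le CN\lambda^{-1}(\rho x)_t$. Moreover,
\[
\sigma_ju_{tj}=(C^0v_j)_t+b_{tj}+\xi_{tj},\qquad |(C^0v_j)_t|\le2\sigma_j\|U_t^0\| .
\]
Since $N/\lambda^2\to0$, it follows that $x\le\frac12\rho x+y$ entrywise, where $y_t=2\|U_t^0\|+2|\xi_{tj}|/\lambda$. Iterating gives $|b_{tj}|\le CN\lambda^{-1}(\varrho y)_t$, where $\varrho=\sum_{p\ge1}2^{-p}\rho^p$ has row sums at most one. Let $\ell_t=\sum_s\varrho_{ts}\|U_s^0\|$. By (\ref{unif}), $b_{tj}=O_p(N\ell_t/\lambda+N/\lambda^2)$. $\Box$

\paragraph{Proof of Proposition \ref{p4}.}
The matrix $\hat e-e$ has rank at most $r+k$ and norm at most $\sigma_{k+1}+\|e\|=O_p(\sqrt n)$. Using $\hat e$ in place of $e$ therefore changes a sample autocovariance matrix by $O_p(n/T)=O_p(1)$ in Frobenius norm. Computed from $e$, each of the $O(N)$ entries in $\mathcal S$ is a quadratic form in the innovations with mean squared error $O(1/T)$. Hence $\|\hat\Sigma_h-\Sigma_h\|_F=O_p(1)$.

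Under Assumption B(a),
\[
\|\sigma_j(\sigma_j^2I-\hat e'\hat e)^{-1}\|_F^2\le\min(N,T)/g^2+N/\sigma_k^2\le C
\]
with probability tending to one. By (\ref{bt}), the replacement changes $b_t$ by $O_p(\mu)$. It changes $\Gamma_t$ by at most
\[
\|\hat\Sigma_0-\Sigma_0\|_F\Big(\sum_{(i,i')\in\mathcal S}\|V_i\|^2\|V_{i'}\|^2\Big)^{1/2}=O_p(\mu).
\]
Both changes are $o_p(1)$. $\Box$

\end{document}
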